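\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem*{thmfact}{1.0 Theorem}
\newtheorem*{thmmain}{1.1 Theorem}
\newtheorem*{lemone}{Lemma 1}
\newtheorem*{lemtwo}{Lemma 2}
\newtheorem*{lemlift}{2.1 Lemma}
\newtheorem*{propwall}{2.2 Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A proof by affine cones of Hu and Keel's GIT theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note shortens Hu and Keel's route \cite{HK}, through geometric
invariant theory, to the following theorem of \cite{W}:

\begin{thmfact}[W{\l}odarczyk]
In characteristic zero, every birational map between smooth projective
varieties is a composition of weighted blowups and their inverses.
\end{thmfact}

By a weighted blowup we mean a projective birational morphism which,
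over the algebraic closure and \'etale locally on the target, is the
toric morphism given by a star subdivision of a simplicial fan.

Hu and Keel's main theorem is the next statement, for $f$ a morphism
and $X$, $Y$ $\mathbb Q$-factorial. They remark that their proof can
be adapted to rational maps. We will need neither hypothesis.

\begin{thmmain}
Let $f\colon X\dashrightarrow Y$ be a birational map between normal
projective varieties over a field, and let $G=\mathbb G_m$. There are
a normal projective $G$-variety $Z$ and linearized ample line bundles
$L_1$, $L_2$ on $Z$ with
\[
Z^{ss}(L_1)\git G=X,\qquad Z^{ss}(L_2)\git G=Y,
\]
for which the natural rational map between the quotients is $f$, and
\begin{enumerate}
\item $Z^{ss}(L_i)=Z^s(L_i)$, so both quotients are geometric;
\item the action of $G$ on $Z^{ss}(L_i)$ is free;
\item $L_2$ is the twist of $L_1$ by a character.
\end{enumerate}
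In characteristic zero, $Z$ may be taken smooth whenever $X$ and $Y$
are.
\end{thmmain}

As in \cite{HK}, one gets (1.0) from (1.1) by crossing the walls
between $L_1$ and $L_2$. That step is standard (\cite{Th}, \cite{DH},
\cite[Example 2]{W}); for completeness we prove it in (2.2).

The proof of (1.1) comes down to one formula. For suitable coordinates
$x$ on $X$ and $y$ on $Y$, and $d$ large, take the closure of the set
of points
\[
[\,1: tx : t^dy : t^{d+1}\,].
\]
Its first affine chart is the cone over $X$, and its last is the cone
over $Y$. With their vertices removed, these are the two semi-stable
loci. Beyond elementary facts we use only the numerical criterion for
$\mathbb G_m$ and, in the smooth case, equivariant resolution, on which
the earlier proofs also rely.

We know of three earlier general constructions. Hu and Keel take Proj
of a bigraded section ring, using Kodaira's lemma, negativity of
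contraction, Zariski's finite generation theorem and a quotient in
stages by a two-dimensional torus. The closest to ours is
W{\l}odarczyk's \cite[Lemmas 5, 6, Proposition 2]{W}, and the idea of
gluing line bundles on $X$ and $Y$ over a common open set is his. He
shows by valuations that the result is separated, then shows that it is
quasi-projective, and completes it by Sumihiro's theorem. Our two cones
are such line bundles with the zero sections contracted, and the
formula replaces all three steps. The shortest of the three is
Abramovich's \cite[2.3.1 and \S2.4]{AKMW}. It presents a morphism $f$
as the blowup of an ideal $I$, blows up $I+(t)$ on $Y\times\PP^1$,
analyses the result along the strict transform of $Y\times\{0\}$,
resolves, and then chooses an equivariant embedding to interpret the
quotients. Here nothing is blown up before the resolution, and we never
look at $f$ outside one affine open set where it is an isomorphism. On
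the other hand Abramovich's variety maps to $Y$ and respects the whole
locus where $f$ is an isomorphism. That is no part of (1.1), and we do
not claim it. Finally, our formula has the shape of Freudenthal's
twisted cubic $[1:x:x^{\#}:N(x)]$ over a Jordan algebra, see \cite{PR}.
For $G$-actions with isolated source and sink that realize the
associated Cremona maps, see \cite[\S3]{ORSW}.

Varieties are integral, the ground field is $k$, and points are
geometric points. Let $L$ be a linearized line bundle on a projective
$G$-variety. For a point $p$, let $\mu_-(L,p)$ and $\mu_+(L,p)$ be the
weights of $G$ on the fibres of $L^{-1}$ at
$\lim_{\lambda\to0}\lambda p$ and $\lim_{\lambda\to\infty}\lambda p$.
They are additive in $L$ and compatible with equivariant pullback. They
take finitely many values, as the weight is locally constant on the
fixed locus. For $\OO(1)$ on a projective space with diagonal action we
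write just $\mu_-(p)$ and $\mu_+(p)$; these are the least and the
greatest weight of a nonzero coordinate of $p$. Let $L[c]$ be the twist
of $L$ that lowers all weights by $c$ (for rational $c$, pass to a
power of $L$). For ample $L$, the numerical criterion
\cite[Theorem 2.1]{GIT} reads
\begin{equation}\tag{1.2}
p\text{ is $L[c]$-semi-stable}\iff \mu_-(L,p)\le c\le\mu_+(L,p),
\end{equation}
and $p$ is stable exactly when both inequalities are strict.

\begin{proof}[Proof of (1.1)]
Identify the function fields of $X$ and $Y$ by means of $f$.

\begin{lemone}
There are embeddings $X\subset\PP^m$ and $Y\subset\PP^n$ for which the
affine charts $X\cap\{X_0\ne0\}$ and $Y\cap\{Y_0\neq0\}$ are nonempty
and are identified by $f$.
\end{lemone}

\begin{proof}
Call a nonempty open subset of a projective variety a \emph{chart} if
it is the complement of a hyperplane section in some embedding. A
nonempty principal open subset of a chart is the complement of a
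hypersurface section, hence again a chart, by a Veronese embedding.

Take charts $\Spec A\subset X$ and $\Spec B\subset Y$. The algebras $A$
and $B$ are finitely generated and have the same fraction field.
Clearing denominators, we find $0\ne b\in B$ with $A\subset B[1/b]$,
and then $0\ne a\in A$ with $B[1/b]\subset A[1/a]$. So
$A[1/a]=B[1/b][1/a]$, and this is the ring of a chart of both $X$ and
$Y$.
\end{proof}

Let $U$ be the common chart. Put $x_i=X_i/X_0$ and $y_j=Y_j/Y_0$. Each
of the tuples $x=(x_0,\dots,x_m)$ and $y=(y_0,\dots,y_n)$ generates
$\OO(U)$. Since $x_0=y_0=1$, there is a $d\ge1$ such that every $y_j$
is a form of degree $d$ in $x$, and every $x_i$ is a form of degree $d$
in $y$. Let $W$ be the closure of the image of
\[
\varphi\colon U\times G\to\PP^{m+n+3},\qquad
\varphi(u,t)=[\,1: t\,x(u) : t^d\,y(u) : t^{d+1}\,].
\]
Let $G$ act on the four blocks of coordinates with weights
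$0,1,d,d+1$. Then $\lambda\varphi(u,t)=\varphi(u,\lambda t)$, so $W$ is
invariant.

\begin{lemtwo}
The open subset of $W$ where the first coordinate is nonzero is the
affine cone over $X$, with vertex $[1:0:\dots:0]$, and there
$\varphi(u,t)=t\,x(u)$. The open subset where the last coordinate is
nonzero is the affine cone over $Y$, with vertex $[0:\dots:0:1]$, and
there $\varphi(u,t)=t^{-1}y(u)$.
\end{lemtwo}

\begin{proof}
The first open set is the spectrum of
$k[tx,\,t^dy,\,t^{d+1}]\subset\OO(U)[t^{\pm1}]$. Each $t^dy_j$ is a
form of degree $d$ in $tx$, and $t^{d+1}=(tx_0)^{d+1}$. So this ring is
$k[tx]$, the homogeneous coordinate ring of $X$, and all the listed
generators vanish at the vertex. With $s=t^{-1}$ we have
$\varphi=[\,s^{d+1}:s^dx:sy:1\,]$, so the second statement follows by
symmetry.
\end{proof}

Let $P_X,P_Y\subset W$ be the two cones without their vertices. The
group acts on the first by scalars and on the second by inverse
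scalars, so $P_X\to X$ and $P_Y\to Y$ are Zariski locally trivial
principal $G$-bundles. Only the first coordinate has weight less than
$1$, and only the last has weight at least $d+1$. Hence, in $W$,
\begin{equation}\tag{1.3}
P_X=\{\mu_-<1\le\mu_+\},\qquad P_Y=\{\mu_-<d+1\le\mu_+\}.
\end{equation}

Let $\pi\colon Z\to W$ be the normalization. The action lifts to $Z$
because $G\times Z$ is normal, and $\pi^*\OO(1)$ is linearized and
ample. Since $X$ and $Y$ are normal, so are $P_X$ and $P_Y$, and $\pi$
is an isomorphism over them.

If $X$ and $Y$ are smooth and the characteristic is zero, let $\pi$
instead be the functorial resolution \cite[Theorem 3.36]{K}. This is a
sequence of blowups which ends in a smooth variety $Z$, is an
isomorphism over the smooth locus of $W$, and commutes with smooth
morphisms. The last property, applied to the action and the projection
$G\times W\to W$, shows that the centres are invariant. So the action
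lifts, and each blowup in turn carries a linearized ample line bundle:
its tautological bundle times the pullback of a high power of the
previous one. Again $\pi$ is an isomorphism over $P_X$ and $P_Y$, which
are now smooth.

In either case (1.3) and (2.1) below give a linearized ample $L$ on $Z$
and an integer $r>0$ such that $L_1=L[r]$ and $L_2=L[r(d+1)]$ satisfy
\[
Z^{ss}(L_1)=Z^s(L_1)=\pi^{-1}(P_X)\cong P_X,\qquad
Z^{ss}(L_2)=Z^s(L_2)=\pi^{-1}(P_Y)\cong P_Y.
\]
Thus (1)--(3) hold and the quotients are $X$ and $Y$. By Lemma 2 the
general orbit $\varphi(\{u\}\times G)$ has image $[x(u)]=u$ in $X$ and
$[y(u)]=f(u)$ in $Y$, so the map between the quotients is $f$.
\end{proof}

\begin{remark}
Normality of $X$ and $Y$ served only to make $Z$ normal. With $Z=W$,
the other conclusions hold for a birational map between arbitrary
projective varieties.
\end{remark}

The next lemma is a form, for $\mathbb G_m$, of Reichstein's theorem on
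stability under equivariant maps \cite[Theorem 2.1]{R}. For this group
the proof is division with remainder.

\begin{lemlift}
Let $\pi$ be an equivariant morphism from a projective $G$-variety $Z$
to a projective space with diagonal action. Suppose $Z$ carries a
linearized ample line bundle $M$. Then there are a linearized ample $L$
on $Z$ and an integer $r>0$ such that, for every integer $c$,
\[
Z^{ss}(L[rc])=Z^s(L[rc])=\pi^{-1}\{\mu_-<c\le\mu_+\}.
\]
\end{lemlift}

\begin{proof}
Twist $M$ so that the finitely many numbers $\mu_\pm(M,p)$ are
positive, and take $r$ larger than all of them. The bundle
$L=\pi^*\OO(r)\otimes M$ is ample, and
\[
\mu_\pm(L,p)=r\,\mu_\pm(\pi(p))+\mu_\pm(M,p),\qquad 0<\mu_\pm(M,p)<r.
\]
So $\mu_\pm(L,p)$ never equals $rc$, and it is less than $rc$ exactly
when $\mu_\pm(\pi(p))<c$. Now apply (1.2).
\end{proof}

This completes the proof of (1.1). It remains to recall how (1.0)
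follows.

\begin{propwall}
Let $Z$ be a smooth projective $G$-variety in characteristic zero, $L$
a linearized ample line bundle and $c$ an integer. Suppose that both
sets $Z^\pm=Z^{ss}(L[c\pm\frac12])$ are nonempty. Then the normalized
graph of $Z^-\git G\dashrightarrow Z^+\git G$ is a weighted blowup,
possibly trivial, of each of the two quotients.
\end{propwall}

\begin{proof}
We may assume $k$ algebraically closed, treating the components of $Z$
separately. Put $Z^0=Z^{ss}(L[c])$. By (1.2), $Z^-$ (resp.\ $Z^+$)
consists of the points of $Z^0$ which have no limit in $Z^0$ as
$\lambda\to0$ (resp.\ $\lambda\to\infty$). Both maps
$Z^\pm\git G\to Z^0\git G$ are isomorphisms over the image of the
stable locus. Every other point of $Z^0\git G$ is the image of a fixed
point $p$. Let $T$ be the tangent space at $p$. Luna's slice theorem
\cite{L} says that $Z^0\to Z^0\git G$ and $T\to T\git G$ become
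equivariantly isomorphic over a common \'etale neighbourhood of the
images of $p$ and $0$. Limits are taken within fibres of these maps,
and quotients, graphs and normalization commute with \'etale base
change. So we may replace $Z^0$ by $T$, and $Z^+$ (resp.\ $Z^-$) by the
set $T^+$ (resp.\ $T^-$) where some coordinate of positive (resp.\
negative) weight is nonzero. Both sets are nonempty, as $Z^\pm$ are
dense.

Let the nonzero weights on $T$ be $a_i>0$ for $i\in I$ and $-b_j<0$ for
$j\in J$. Each coordinate of $T$ gives a cocharacter $e_h$ of the
quotient of the diagonal torus by $G$, and up to scale the only
relation among these is
\[
\rho:=\sum_{i\in I}a_ie_i=\sum_{j\in J}b_je_j .
\]
For $h\in I\cup J$ let $\sigma_h$ be the simplicial cone spanned by all
the $e$'s except $e_h$. The fan of $T^+/G$ has maximal cones
$\sigma_i$, $i\in I$, and that of $T^-/G$ has maximal cones $\sigma_j$,
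$j\in J$. The normalized graph corresponds to their common refinement.
By the relation, $\sigma_i\cap\sigma_j$ is spanned by $\rho$ and all
the $e$'s except $e_i$ and $e_j$. These are the maximal cones of the
star subdivision of either fan at $\rho$.
\end{proof}

\begin{proof}[Proof of (1.0)]
Take $Z$ smooth, with $L_1=L[r]$ and $L_2=L[r(d+1)]$ as above. By (1.2)
and (1.1.1), the twists by $r-\frac12$ and $r(d+1)+\frac12$ have the
same semi-stable loci as $L_1$ and $L_2$, and a general point is
semi-stable for every twist between them. Apply (2.2) for
$c=r,r+1,\dots,r(d+1)$.
\end{proof}

\end{document}
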